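# Convergence and exponential acceleration of the Giacomini–Neukirch method for the Liénard equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

For the Liénard system $\dot x=y-F(x)$, $\dot y=-x$, with $F$ an odd polynomial, Giacomini and Neukirch introduced polynomials $R_n$ and their averages $\hat R_n$. The roots appeared to approach the amplitudes of the limit cycles, and the justification was left open. We prove that at a hyperbolic cycle the errors are $O(n^{-1})$ and $O(n^{-2})$, with explicit leading constants, and that the roots eventually increase to the amplitude. For a saddle-node bifurcation value the errors are $O(n^{-2})$ and $O(n^{-3})$. We then construct weighted averages, still polynomials, whose errors are exponentially small in their degree. We also show that the conjectured bound on the number of limit cycles holds for every $F$ once $n$ is large, and that for each fixed $n$ it fails for some $F$.

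**PACS numbers:** 05.45.-a, 02.30.Hq, 02.30.Mv

**Key words:** Liénard equation, limit cycles, averaging, Loewner equation

---

In [1,2] Giacomini and Neukirch proposed an algebraic approach to the limit cycles of

$$\dot x=y-F(x),\qquad \dot y=-x. \tag{1}$$

Here $F\neq0$ is an odd polynomial of degree $d$, and we write $f=F'$. Throughout, $n\ge2$ is even. There is exactly one polynomial $h_n(x,y)$ of degree $n$ in $y$ such that $h_n(0,y)=y^n$ and $\dot h_n=R_n(x)$ depends on $x$ alone (see also Cherkas [4]). Indeed, $u=y-F(x)$ satisfies $\dot u=-x-f(x)u$, and for $h_n=\sum b_j(x)u^j$ the conditions become

$$b_{j-1}'=jfb_j+(j+1)xb_{j+1},\qquad R_n=-xb_1, \tag{2}$$

with $b_n=1$, $b_{n+1}=0$ and $b_j(0)=0$ for $j<n$. The even polynomial $R_n$ integrates to zero over every periodic orbit.

Let $L$ be the number of limit cycles and $r_n$ the number of positive roots of $R_n$ of odd multiplicity.

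**Conjecture** [1]:

- $L\le r_n$ for every $n$;
- as $n$ grows, $r_n$ can only drop, and by even amounts.

In [3] the same authors introduced the averages

$$\hat R_n(a)=\int_0^{2\pi}R_n(a\cos\theta)\,d\theta. \tag{3}$$

In their examples, the roots of $\hat R_n$ gave much better lower bounds for the amplitudes (the maxima of $x$ on the cycles) and for the bifurcation curves. They extended the conjecture to the corresponding root count $\hat r_n$, and posed the justification of (3) as an open problem.

Llibre, Pizarro and Ponce [5] questioned the conjecture on the basis of examples and proposed a modified one. Gasull, Giacomini and Grau [6] used $n=300$ to bound a bifurcation value. Related polynomials give bounds for the van der Pol amplitude [7,8], including the recent proof that it exceeds 2 [9]. The convergence of the bounds of [8] is recorded in [9] as a conjecture. Sharp bounds on $L$ in low degree have been obtained by other methods [10,11]. We know of no earlier proof that the roots of $R_n$ or $\hat R_n$ converge.

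Here we solve the problem posed in [3] and replace (3) by a much more accurate construction. The van der Pol system, $F=\epsilon(x^3/3-x)$, will serve as a first illustration.

Consider the orbit through a turning point $(a,F(a))$, $a>0$. Along it write $x=a\cos\theta$, $\sigma=\sin\theta$ and $u=-av$. Then

$$v\,\partial_\sigma v=\sigma(1-Bv),\qquad B=\frac{f(a\sqrt{1-\sigma^2})}{\sqrt{1-\sigma^2}},\qquad v=\sigma+O(\sigma^2), \tag{4}$$

and $dt=(\sigma/v)\,d\theta$. Formula (3) replaces the factor $\sigma/v$ by 1. We keep its even part,

$$W(a,\sigma^2)=\sum_{j\ge0}\tau_j(a)\sigma^{2j},\qquad \tau_0=1,\quad \tau_1=\frac{f(a)^2}{12}.$$

Equation (4) determines the $\tau_j$ recursively, as polynomials in $a$ and in the coefficients of $F$. Let $W_k$ be the sum of the terms with $j\le k$, and define

$$R_{n,k}(a)=\int_0^{2\pi}R_n(a\cos\theta)\,W_k(a,\sin^2\theta)\,d\theta. \tag{5}$$

This is a polynomial of degree at most $n+(n-1+2k)(d-1)$, and $R_{n,0}=\hat R_n$. For the van der Pol system the first new weight is $1+\epsilon^2(a^2-1)^2\sin^2\theta/12$.

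To state the results we recall the classical half-orbit functions. In $x>0$, the orbit through $(a,F(a))$ forms an arc made of two graphs, one above and one below $y=F(x)$. Its ends tend to $(0,p(a))$ and $(0,-q(a))$, where $p,q\ge0$ and $-q(a)<F(a)<p(a)$. One of $p,q$ may vanish if the origin is a node.

Both functions are continuous and nondecreasing. Where positive, they are analytic with positive derivative. Replacing $F$ by $-F$ exchanges them, changes the sign of $R_n$, and preserves $W$. Moreover,

$$\max_{[0,a]}F\le p(a)\le a+\max_{[0,a]}F. \tag{6}$$

The upper bound holds because $x^2+(y-\max_{[0,a]}F)^2$ increases with $x$ on the upper graph while $y>\max_{[0,a]}F$.

Periodic orbits are symmetric about the origin, so $A$ is an amplitude exactly when $p(A)=q(A)$. In that case we put

$$Y=p(A),\quad \alpha=\frac{p'(A)}Y,\quad \beta=\frac{q'(A)}Y,\quad \Delta(a)=\log\frac{p(a)}{q(a)}=\kappa(a-A)^m+\cdots,$$

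with $\kappa\ne0$. The return map is the second iterate of the increasing map $q\circ p^{-1}$, so $m$ is the multiplicity of the cycle. The cycle is hyperbolic when $m=1$, that is, when $\alpha\neq\beta$.

**Theorem 1.** *Let $A$ be the amplitude of a hyperbolic limit cycle. There are an interval around $A$ and a constant $C$ such that, whenever $n\ge C(k+1)$, each of $R_n$ and $R_{n,k}$ has exactly one root in that interval. These roots $x_n$ and $x_{n,k}$ are simple, and*

$$x_n=A-\frac{\log(\alpha/\beta)}{2(\alpha-\beta)}\,\frac1n+O(n^{-2}), \tag{7}$$

$$x_{n,0}=A-\frac{f(A)^2}{12A\alpha\beta}\,\frac1{n^2}+O(n^{-3}), \tag{8}$$

$$|x_{n,k}-A|\le\frac1n\left(\frac{C(k+1)}{n}\right)^{k+1}. \tag{9}$$

*The sequences $x_n$ and $x_{n,0}$ are eventually increasing and smaller than $A$, even if $f(A)=0$. On a compact subset of $(0,\infty)$ containing no amplitude, $R_n$ and $R_{n,k}$ have no roots once $n/(k+1)$ is large enough.*

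Taking $k+1=\lfloor\delta n\rfloor$ with $0<\delta\le1/(eC)$ makes the error at most $e^{-\lfloor\delta n\rfloor}$, while the degree stays linear in $n$. The choice $k=\lfloor n/\log n\rfloor$ needs no knowledge of $C$ and gives an error below $e^{-n/\log n}$ for large $n$.

**Theorem 2.** *Let $L_{\rm odd}$ and $L_{\rm even}$ count the limit cycles of odd and of even multiplicity.*

*(a) For every $F$ and all sufficiently large $n$, the positive roots of $R_n$ and $\hat R_n$ are simple, and*
$$r_n=\hat r_n=L_{\rm odd}+2L_{\rm even}.$$
*In particular, (1) has no limit cycle if and only if some $R_n$ has no positive root.*

*(b) For every $n$ there is an $F$ of degree 7 with $r_n=1$ and $L\ge3$. There is also an $F$ with $\hat r_n=0$ and $L\ge2$.*

Thus both parts of the conjecture hold from some $n$ on. Both fail as stated, because in the first example of (b) the number $r_n$ must later increase.

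The van der Pol system has a single limit cycle for each $\epsilon>0$, and it is hyperbolic. For large $n$, therefore, $R_n$ and $\hat R_n$ each have one positive root, and these roots increase to the amplitude at the rates (7) and (8). This is the behaviour observed in [3].

We now turn to the proofs. The letters $c,C$ denote positive constants independent of $n$ and $k$. Put $\bar p=\max(p,q)$ and $D_n=p^n-q^n$. When $p(a),q(a)>0$, integrating $\dot h_n=R_n$ along the arc gives

$$D_n(a)=-\int_{\rm arc}R_n(x(t))\,dt. \tag{10}$$

Near a turning point, $x$ is a holomorphic function of $(a,u)$ with $x^2=a^2-u^2+O(u^3)$. Hence $\sigma$ is a holomorphic coordinate on the orbit, and $W(a,z)$ is holomorphic near $(a,0)$ for each $a>0$. Cauchy's estimates give, locally uniformly in $a$,

$$|W-W_k|\le(C|z|)^{k+1}\ \text{ for small }z,\qquad |W_k|\le C^{k+1}\ \text{ for }|z|\le1.$$

They also give $W_k\ge\frac12$ for real $a$ and small real $z$, uniformly in $k$.

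The starting point is that the orbit equation $dy/dx=-x/(y-F(x))$, with $x^2/2$ as time, is a chordal Loewner equation. It is known that solutions of such equations are reciprocals of Cauchy transforms [12]. We use this to write $R_n$ as a moment.

**Lemma 1.** *For each $x>0$ there is a probability measure $\mu_x$ on $[-q(x),p(x)]$ such that, for all $n$,*

$$R_n(x)=-nx\int w^{n-1}\,d\mu_x(w). \tag{11}$$

*If $p(x_*)>0$, $\delta$ is small and $x$ is near $x_*$, then the restriction of $\mu_x$ to $(p(x-\delta),p(x)]$ is the image under $a\mapsto p(a)$ of*

$$\frac{W(a,1-x^2/a^2)}{\pi\sqrt{x^2-a^2}}\,p'(a)\,da,\qquad x-\delta<a<x. \tag{12}$$

*If $q(x_*)>0$, the same holds at the other end, with the map $a\mapsto-q(a)$ and the factor $q'(a)$.*

*Proof.* Let $y(x,w)$ solve the orbit equation with complex initial value $y(0,w)=w$. If $\operatorname{Im}w>0$, then $\operatorname{Im}y$ increases with $x$, so the solution exists for all $x\ge0$. For large $|w|$ we have $y=w+O(1/w)$.

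Thus $G(w)=1/(y(x,w)-F(x))$ maps the upper half-plane into the lower one, and $wG(w)\to1$ at infinity. By Nevanlinna's theorem, $G(w)=\int(w-s)^{-1}d\mu_x(s)$ for a probability measure $\mu_x$. For real $w\notin[-q(x),p(x)]$, the solution stays outside the arc and avoids $y=F$ on $[0,x]$. So $G$ is holomorphic and real there, which gives the support.

For large $|w|$, the identity $\dot h_n=R_n$ gives

$$h_n(x,y(x,w))=w^n+\int_0^x\frac{R_n(s)\,ds}{y(s,w)-F(s)}=w^n+O(1/w).$$

Differentiate in $w$, multiply by $G(w)/2\pi i$, and integrate over a large circle. The left side gives $\partial_yh_n(x,F(x))=b_1(x)$. The right side gives $n\int w^{n-1}d\mu_x$. This proves (11).

For real $a>x$ close to $x$, the solution with $w=p(a)$ is the upper graph of the arc, where $\sigma=-\sqrt{1-x^2/a^2}$. Splitting $\sigma/v$ into even and odd parts yields

$$G(p(a))=\frac{W(a,1-x^2/a^2)}{\sqrt{a^2-x^2}}+(\text{a real-analytic function of }a\text{ and }x).$$

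This identity continues to a disc in $a$ slit along $a\le x$. Stieltjes inversion gives (12), with no atom at $p(x)$. For the other end, replace $F$ by $-F$. ∎

In particular $|R_n(x)|\le nx\,\bar p(x)^{n-1}$ for $x>0$. By (2), $|R_n|$ on a complex disc is majorized by the corresponding polynomial for the system whose coefficients are the moduli of those of $F$. Hence $|R_n|\le C^n$ on any fixed disc.

Now fix an amplitude $A$ of multiplicity $m$. For $0\le\omega\le1$ put $\phi_\omega=\omega\log p+(1-\omega)\log q$, and set

$$N=n\int_0^1e^{n\phi_\omega}d\omega,\qquad \Lambda(x)=\Big(|x-A|+\frac1n\Big)^m\,n\int_0^1|e^{n\phi_\omega(x)}|\,d\omega.$$

Then $D_n=\Delta N$. We also write $Z_n=Y^nn^{1-m}$ and $E_{n,k}=(C(k+1)/n)^{k+1}$.

**Lemma 2.** *On a fixed complex disc centred at $A$, and for large $n$:*

*(i) $|R_n|\le C\sqrt n\,\Lambda$.*

*(ii) $|\frac12R_{n,k}+D_n|\le E_{n,k}\Lambda$ for all $k\ge0$.*

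*(iii) For some constant $T$, $R_n$ has no real root with $|x-A|\ge T/n$.*

*(iv) With $x=A+\eta/n$, locally uniformly in complex $\eta$, we have $D_n/Z_n\to\mathcal D(\eta)$ and $-R_n/(\sqrt n Z_n)\to\sqrt{A/2\pi}\;\mathcal R(\eta)$, where*

$$\begin{aligned}\mathcal D&=e^{\alpha\eta}-e^{\beta\eta},&\mathcal R&=\sqrt\alpha\,e^{\alpha\eta}-\sqrt\beta\,e^{\beta\eta}&&(m=1),\\ \mathcal D&=\kappa\eta^me^{\alpha\eta},&\mathcal R&=\kappa\,\partial_\alpha^m\big(\sqrt\alpha\,e^{\alpha\eta}\big)&&(m\ge2).\end{aligned}$$

*Proof.* Call a sequence of holomorphic functions *negligible* if it is bounded by $C^n$ on a disc centred at $A$, and by $C(\vartheta Y)^n$ on the real diameter for some $\vartheta<1$. Apply the two-constants theorem [13] to each half-disc. Since $e^{\phi_\omega(A)}=Y$, a negligible sequence is $O(e^{-cn}\Lambda)$ on a smaller fixed disc.

The two ends of $\mu_x$ have the same kernel (12). Therefore (11) gives

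$$-R_n(x)=\frac1\pi\int_0^\delta\frac{K(x,s)}{\sqrt s}\,D_n'(x-s)\,ds+e_n(x), \tag{13}$$

where

$$K(x,s)=\frac{x\,W\big(x-s,\,1-x^2/(x-s)^2\big)}{\sqrt{2x-s}},\qquad K(A,0)=\sqrt{A/2}.$$

For real $x$ we have $|e_n(x)|\le nx\,\bar p(x-\delta)^{n-1}$. The other terms of (13) are holomorphic near $A$ and bounded by $C^n$, so $e_n$ is negligible. Furthermore,

$$D_n'=n\int_0^1(\Delta'+n\phi_\omega'\Delta)\,e^{n\phi_\omega}\,d\omega,\qquad |e^{n\phi_\omega(x-s)}|\le e^{-cns}|e^{n\phi_\omega(x)}|.$$

At $x-s$ the factor in parentheses is $O\big(n(|x-A|+1/n)^m(1+ns)^m\big)$. Integrating in $s$ proves (i).

For real $x$ with $|x-A|\ge T/n$ and $T\ge1$, the same factor equals

$$n\Delta(x)\big[\phi_\omega'(x-s)+O\big(T^{-1}(1+ns)^m\big)\big].$$

Since $K$ and $\phi_\omega'$ are positive, it follows that $-R_n/\Delta\ge c\sqrt n\,N$ when $T$ is large. This proves (iii).

The limit of $D_n/Z_n$ follows from $D_n=\Delta N$. Replace $s$ by $s/n$ in (13). By dominated convergence, $-R_n/(\sqrt nZ_n)$ tends to

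$$\frac1\pi\sqrt{A/2}\int_0^\infty s^{-1/2}\,\mathcal D'(\eta-s)\,ds.$$

This operation sends $e^{\alpha\eta}$ to $\sqrt{A\alpha/2\pi}\,e^{\alpha\eta}$. Differentiation in $\alpha$ gives the case $m\ge2$, which proves (iv).

For (ii), fix a small $\theta_0>0$. Definition (5) can be rewritten as

$$-\tfrac12R_{n,k}(a)=D_n(a)+\int_{-\theta_0}^{\theta_0}R_n(a\cos\theta)\,(W-W_k)(a,\sin^2\theta)\,d\theta+e'-e'', \tag{14}$$

with

$$e'=-D_n-\int_{-\theta_0}^{\theta_0}R_nW\,d\theta,\qquad e''=\int_{\theta_0<|\theta|\le\pi/2}R_nW_k\,d\theta.$$

For real $a$, (10) shows that $e'$ is the time integral of $R_n$ over the part of the arc where $x\le a\cos\theta_0$. This part is traversed in bounded time. Hence $e'$ and $C^{-k-1}e''$ are negligible, uniformly in $k$.

On a smaller disc,

$$\Lambda(a\cos\theta)\le C(1+n\theta^2)^me^{-cn\theta^2}\Lambda(a).$$

By (i), the integral in (14) is therefore at most

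$$C\Lambda(a)\sqrt n\int_{\mathbb R}(C\theta^2)^{k+1}(1+n\theta^2)^me^{-cn\theta^2}d\theta.$$

The inequality $e^{-z}\le((k+1)/z)^{k+1}$, valid for $z>0$, bounds both this expression and $C^{k+1}e^{-cn}\Lambda$ by $E_{n,k}\Lambda$, after enlarging $C$. ∎

Formula (13) explains the observation of [3]. To leading order $R_n$ is a derivative of order one half of $p^n-q^n$, and the average (3) is an integral of order one half that undoes it. The next lemma finds the sign of what remains.

**Lemma 3.** *Let $j\ge0$ be the order of vanishing of $f$ at $A$, and let $\ell=2j+1$. With $a=A+\eta/n$, locally uniformly in $\eta$,*

$$-\frac{\hat R_n}{2Z_n}=\frac{D_n}{Z_n}-n^{-\ell}\big(\mathcal G(\eta)+o(1)\big), \tag{15}$$

*where $\mathcal G$ is entire and $\mathcal G(0)=(-1)^m\kappa g$ with $g>0$. If $f(A)\ne0$, then $g=f(A)^2/(12A\alpha\beta)$ for $m=1$, and $g=f(A)^2/(6A\alpha^3)$ for $m=2$.*

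*Proof.* Write $B=\sum B_l(a)\sigma^{2l}$. Rescaling $\sigma$ and $v$ in (4) shows that $\tau_i$ is a polynomial in the $B_l$, homogeneous of weight $2i$ when $B_l$ has weight $2l+1$. For $i\ge1$, each monomial thus contains at least two factors $B_l,B_{l'}$, with $l+l'\le i-1$. Since $B_l=O(|a-A|^{\max(j-l,0)})$, we get

$$\tau_i=O(|a-A|^{\ell-i})\qquad(1\le i\le\ell).$$

At $a=A$ we have $B=b\sigma^{2j}+\cdots$ with $b\neq0$, and only $b$ contributes to $\tau_\ell(A)$. Solving (4) with $B=b\sigma^{2j}$ gives

$$\frac v\sigma=1-\frac{b\sigma^\ell}{\ell+2}+\frac{b^2\sigma^{2\ell}}{(2\ell+2)(\ell+2)^2}+\cdots,\qquad \tau_\ell(A)=\frac{(2\ell+1)\,b^2}{(2\ell+2)(\ell+2)^2}>0.$$

Put $\theta=\psi/\sqrt n$ in (14), with $k=0$. Then $n^\ell(W-1)$ is $O((1+\psi^2)^\ell)$. It converges to a polynomial in $(\eta,\psi^2)$, equal to $\tau_\ell(A)\psi^{2\ell}$ at $\eta=0$. Lemma 2 and dominated convergence give (15), with

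$$\mathcal G(0)=\tau_\ell(A)\sqrt{A/2\pi}\int_{\mathbb R}\mathcal R(-A\psi^2/2)\,\psi^{2\ell}\,d\psi.$$

The Gaussian integral gives

$$\mathcal G(0)=\frac{(2\ell-1)!!\,\tau_\ell(A)}{A^{\ell}}\times\begin{cases}\alpha^{-\ell}-\beta^{-\ell},&m=1,\\ \kappa\,\partial_\alpha^m\alpha^{-\ell},&m\ge2.\end{cases}$$

As $\kappa=\alpha-\beta$ when $m=1$, the stated sign and values follow. ∎

It remains to exclude other roots.

**Lemma 4.** *(a) On a compact subset of $(0,\infty)$ containing no amplitude, $R_n$ and $R_{n,k}$ have no roots when $n\ge C(k+1)$.*

*(b) One compact subinterval of $(0,\infty)$ contains all amplitudes and all positive roots of every $R_n$ and $\hat R_n$. The amplitudes are finite in number.*

*Proof.* (a) It suffices to work near a point $x_*$ where, say, $p>q$. In (11), the part of (12) with $x-1/n<a<x$ contributes at least $c\sqrt n\,p(x)^n$ to $-R_n$. Negative values of $w$ contribute at most $nx\,q(x)^{n-1}$ in modulus. So $-R_n\ge c\,p^n$ near $x_*$ for large $n$.

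For small $\theta_0$, the range $|\theta|\le\theta_0$ then contributes at least $cn^{-1/2}p(a)^n$ to $-\frac12R_{n,k}(a)$. The range $\theta_0<|\theta|\le\pi/2$ contributes at most $C^{k+1}n\,p(a\cos\theta_0)^n$ in modulus. The first term dominates when $n/(k+1)$ is large.

(b) Choose $x_0$ so that $f$ has no zero on $(0,x_0]$. If $f>0$ there, (2) shows that all $b_j>0$ there. The case $f<0$ follows by symmetry. So $(0,x_0]$ contains no root of $R_n$ or $\hat R_n$, and by (10) no amplitude. This settles $d=1$.

Let $d\ge3$, and assume without loss of generality that the leading coefficient is positive. By (6) for $-F$, we have $q(x)\le x+C$. Choose $X$ so that $F$ is increasing and $F\ge2q$ on $[X,\infty)$. There $p>F>q$, so there is no amplitude.

Since $R_2=-2xF$, the mean of $\mu_x$ is $F(x)$. Jensen's inequality for the positive part of $w$ gives

$$-R_n(x)\ge nx\,(F^{n-1}-q^{n-1})\ge\tfrac12nx\,F^{n-1}\qquad(x\ge X).$$

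On $[0,X]$ we have $|R_n|\le nX\bar p(X)^{n-1}$. If $a\ge2X$ and $F(a/2)\ge2\bar p(X)$, then $-R_n(a\cos\theta)$ is at least this bound on $|\theta|\le\pi/3$. That is two thirds of the range $|\theta|\le\pi/2$, so $\hat R_n(a)<0$.

Finally, $p-q$ is analytic and not identically zero on the half-line where $pq>0$. Its zeros cannot accumulate at a positive endpoint of that half-line, because $p+q>0$. ∎

*Proof of Theorem 1.* By Lemma 2(iii), the real roots of $R_n$ near $A$ have bounded $\eta$. The only real zero of $\mathcal R$ is $-\log(\alpha/\beta)/(2(\alpha-\beta))$, which is negative and simple. By Hurwitz's theorem it attracts exactly one root of $R_n$, and that root is real by conjugation symmetry.

By Lemma 2(ii), a real root $a$ of $R_{n,k}$ near $A$ satisfies

$$|\Delta(a)|\le E_{n,k}\,(|a-A|+1/n).$$

When $E_{n,k}$ is small this gives (9), with a larger $C$. On a small fixed circle $|\eta|=\eta_0$ we have $|D_n|\ge c\Lambda$, and $D_n$ has exactly one zero inside. Rouché's theorem gives existence, uniqueness and simplicity of $x_{n,k}$. Lemma 3 gives $x_{n,0}-A\sim-g\,n^{-\ell-1}$.

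Insert (13) into (14) with $k=0$. Both formulas are Laplace integrals whose integrands, apart from $s^{-1/2}$, are analytic in $s$ and $\theta^2$. By Watson's lemma, the rescaled $R_n$ and $\hat R_n$ have complete asymptotic expansions in powers of $1/n$, locally uniformly in $\eta$. Their simple roots inherit such expansions, which gives the remainders in (7) and (8).

In both sequences the first nonzero correction to $A$ is negative. Hence both are eventually increasing and below $A$. The last assertion of the theorem is Lemma 4(a). ∎

*Proof of Theorem 2(a).* By Lemma 4, it suffices to count the roots near each amplitude.

For $R_n$, the case $m=1$ was treated above. For $m\ge2$, $\mathcal R$ is a nonzero multiple of $e^{\alpha\eta}P_m(\alpha\eta)$, where

$$P_m(z)=\partial_s^m\big(\sqrt{1+s}\,e^{zs}\big)\Big|_{s=0},\qquad zP_m''+(z+\tfrac32-m)P_m'=mP_m.$$

Since $P_m(0)\ne0$, the differential equation shows that all roots are simple. The coefficients of $(-1)^mP_m(-z)$ have signs $+,-,\dots,-$, so $P_m$ has exactly one negative root.

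At a positive critical point, $zP_mP_m''=mP_m^2$. So $|P_m|$ has no positive local maximum on $z>0$, and $P_m$ has at most one positive root. By parity, $P_m$ has one real root for odd $m$ and two for even $m$. Lemma 2(iii), (iv) and Hurwitz's theorem transfer this count to $R_n$.

For $\hat R_n$, Lemma 2(ii) shows that real roots near $A$ have $\eta\to0$. It also shows, by Rouché's theorem, that there are exactly $m$ complex roots in a small fixed disc $|\eta|<\eta_0$. Put $\eta=n^{-\ell/m}\zeta$. By (15),

$$-\frac{n^\ell\hat R_n}{2Z_n}\longrightarrow\kappa\big(\zeta^m-(-1)^mg\big).$$

So these $m$ roots are simple. One of them is real for odd $m$, and two for even $m$.

Finally, if $L=0$ then $R_n$ has no positive root for large $n$. Conversely, if some $R_n$ has no positive root, (10) excludes periodic orbits. ∎

*Proof of Theorem 2(b).* Let $F=\epsilon F_0$, where $F_0$ has positive leading coefficient. By (2),

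$$R_n=\sum_{i\text{ odd},\ i\le n-1}\epsilon^iR_n^{(i)}.$$

Each $R_n^{(i)}$ is divisible by $x^n$, has degree $n+i(d-1)$, and has negative leading coefficient. The last one is $-nxF_0^{n-1}$. The first is linear in $F_0$ and sends $x^{2l+1}$ to a negative multiple of $x^{n+2l}$.

For the first example, put $\rho=(n+1)/2$ and choose $F_0$ of degree 7 so that

$$R_n^{(1)}=x^nS(x^2),\qquad S(s)={}_2F_1(-3,\rho+\tfrac12;\rho;s).$$

The integrals of $\cos^{n+2l}\theta$ are proportional to $(\rho)_l/(\rho+\frac12)_l$. Hence the average $\hat R_n^{(1)}$ is a positive multiple of $a^n(1-a^2)^3$.

Pfaff's transformation gives $S(s)=(1-s)^3\varphi\big(s/(s-1)\big)$ for a cubic $\varphi$ with $\varphi(0)=1$ and

$$\varphi'(z)=\frac3{2\rho}\left(1-\frac z{\rho+1}+\frac{3z^2}{4(\rho+1)(\rho+2)}\right)>0.$$

So $S$ has just one real root, which is simple and lies in $(0,1)$. Perturb $F_0$ slightly so that this remains true and $\hat R_n^{(1)}$ has three simple roots near 1.

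By (10), $D_n=-\frac\epsilon2\hat R_n^{(1)}+O(\epsilon^2)$ near $a=1$. So $L\ge3$ for small $\epsilon>0$. All the $R_n^{(i)}$ are negative beyond some $X$ independent of $\epsilon$, and $R_n/(\epsilon x^n)\to S(x^2)$ in $C^1[0,X]$. Hence $r_n=1$.

For the second example, take

$$F_0=x-3x\,\big(x^2(2-x^2)\big)^M,\qquad M\text{ odd}.$$

For $x>0$ we have $F_0\ge-2x$. Also $F_0\ge x/2$ outside an interval that shrinks to $\{1\}$ as $M\to\infty$. The measure of the set of $\theta$ for which $a\cos\theta$ lies in this interval tends to zero uniformly in $a$. For large $M$, therefore, $\hat R_n^{(n-1)}(a)<0$ for every $a>0$.

This polynomial vanishes to order exactly $n$ at 0 and has the largest degree among the $\hat R_n^{(i)}$. So each ratio $\hat R_n^{(i)}/\hat R_n^{(n-1)}$ is bounded on $(0,\infty)$, and $\hat r_n=0$ for large $\epsilon$.

On the other hand, (6) gives $p(1)\le1+\epsilon<2\epsilon\le q(1)$ for $\epsilon>1$. For large $\epsilon$ it also gives $p>q$ at a fixed small value of $a$, and $p>q$ for large $a$. Hence $L\ge2$. ∎

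Our second illustration is Rychkov's family [10],

$$F=\epsilon(x^5-\lambda x^3+x),\qquad\epsilon,\lambda>0.$$

Its two limit cycles merge into a double cycle along a curve $\lambda=\lambda_*(\epsilon)$; see [6]. In [2,3] this curve is approximated by requiring $R_n$ or $\hat R_n$ to have a double root.

Since $\partial_\lambda F<0$ for $x>0$, the vector fields rotate with $\lambda$, so $\partial_\lambda\Delta\neq0$ at the double cycle [14]. The following result therefore applies for each fixed $\epsilon$.

**Theorem 3.** *Let $F$ depend polynomially on a parameter $\lambda$. Suppose that at $\lambda_*$ there is a double cycle of amplitude $A$, with*
$$\Delta=\gamma(\lambda-\lambda_*)+\kappa(a-A)^2+\cdots,\qquad\gamma\kappa\neq0.$$
*For $n\ge C(k+1)$, the polynomials $R_n$ and $R_{n,k}$ have a double root within $O(1/n)$ of $A$ at parameter values $\lambda_n$ and $\lambda_{n,k}$ satisfying*

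$$\lambda_n-\lambda_*=\frac{\kappa}{2\gamma\alpha^2}\,\frac1{n^2}+o(n^{-2}),\qquad \lambda_{n,0}-\lambda_*=\frac{\kappa f(A)^2}{6\gamma A\alpha^3}\,\frac1{n^3}+o(n^{-3}),$$

$$|\lambda_{n,k}-\lambda_*|\le\frac1{n^2}\left(\frac{C(k+1)}n\right)^{k+1}.$$

*Proof.* Put $\lambda=\lambda_*+\nu/n^2$, with $\nu$ real and bounded. Then $\Delta=O((|a-A|+1/n)^2)$ and $\Delta'=O(|a-A|+1/n)$. So the proofs of Lemma 2(i), (ii) and (iv) apply uniformly in $\nu$, with $m=2$ and

$$\mathcal D=(\gamma\nu+\kappa\eta^2)e^{\alpha\eta},\qquad \mathcal R=\sqrt\alpha\,e^{\alpha\eta}\left[\gamma\nu+\kappa\Big(\eta+\frac1{2\alpha}\Big)^2-\frac\kappa{2\alpha^2}\right].$$

Divide the rescaled $R_n$ by $\sqrt\alpha\,e^{\alpha\eta}$. The quotient has a unique critical point near $\eta=-1/(2\alpha)$. Its critical value is continuous in $\nu$ and tends uniformly to $\gamma\nu-\kappa/(2\alpha^2)$. The intermediate value theorem gives $\lambda_n$.

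On a small disc $|\eta|\le\eta_0$ the function $N$ has no zeros, and Lemma 2(ii) gives

$$-\frac{n^2R_{n,k}}{2N}=\gamma\nu+\kappa\eta^2+O\Big(\frac{|\nu|+|\eta|^2}n\Big)+O(E_{n,k}).$$

By Cauchy's estimates this function has a unique critical point near 0, with $\eta=O(E_{n,k}+|\nu|/n)$. The critical value is $\gamma\nu(1+O(1/n))+O(E_{n,k})$. It therefore vanishes for some $\nu=O(E_{n,k})$, which proves the bound on $\lambda_{n,k}$.

For $k=0$, both $\nu$ and $\eta$ are then $O(1/n)$. Evaluate (14) as in Lemma 3, keeping only the term $\tau_1\sin^2\theta$ of $W-1$. The equation for the double root becomes

$$\gamma\nu=\frac{\kappa f(A)^2}{6A\alpha^3n}+o(1/n),$$

which is the stated formula. ∎

The two cycles are absent when $\lambda-\lambda_*$ has the sign of $\kappa/\gamma$. For large $n$, $\lambda_n$ lies on that side. If $f(A)\ne0$, then $\lambda_{n,0}$ lies strictly between $\lambda_n$ and $\lambda_*$. This is the ordering of the curves found numerically in [3].

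To conclude, the averaging step of [3] gains one power of $n$, both for amplitudes and for bifurcation values. Each further term of the weight in (5) improves the error bound by another power, and taking a number of terms proportional to $n$ gives exponential convergence. For large $n$, the roots of $R_n$ and $\hat R_n$ count the limit cycles exactly whenever all of them are hyperbolic.

The constants and thresholds depend on $F$, and we claim no uniformity as $\epsilon\to\infty$. Theorem 2(b) shows that no threshold for the root count works for all $F$. We do not decide whether, for the van der Pol system, the roots are monotone from $n=2$ onwards.

**References**

[1] H. Giacomini and S. Neukirch, Phys. Rev. E **56**, 3809 (1997); arXiv:chao-dyn/9705006.

[2] H. Giacomini and S. Neukirch, *Algebraic approximations to bifurcation curves of limit cycles for the Liénard equation*, arXiv:chao-dyn/9707002.

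[3] H. Giacomini and S. Neukirch, *Improving a method for the study of limit cycles of the Liénard equation*, arXiv:chao-dyn/9709036.

[4] L. A. Cherkas, Differential Equations **13**, 529 (1977).

[5] J. Llibre, L. Pizarro and E. Ponce, Phys. Rev. E **58**, 5185 (1998).

[6] A. Gasull, H. Giacomini and M. Grau, *Proving the existence of numerically detected planar limit cycles*, arXiv:1602.00113.

[7] N. Turner, P. V. E. McClintock and A. Stefanovska, Phys. Rev. E **91**, 012927 (2015).

[8] Y. Cao and C. Liu, J. Differential Equations **262**, 2025 (2017).

[9] C. Liu and Z. Zhuang, *A strict amplitude lower bound for the van der Pol equation and extensions to symmetric Liénard systems*, arXiv:2609.27305.

[10] G. S. Rychkov, Differential Equations **11**, 301 (1975).

[11] K. Feng, *A sharp bound on limit cycles of odd septic Liénard systems*, arXiv:2612.20601.

[12] R. O. Bauer, *Chordal Loewner families and univalent Cauchy transforms*, arXiv:math/0306130.

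[13] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Section 4.3.

[14] L. Perko, *Differential Equations and Dynamical Systems*, 3rd ed. (Springer, 2001), Chapter 4.
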